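\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremno}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\al{\alpha}
\def\la{\lambda}
\def\Z{{\mathbb Z}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\PSL{\operatorname{PSL}}

\begin{document}
\title[A continued fraction and free subgroup numbers]{A terminating
continued fraction and free subgroup numbers for lifts of $\PSL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Krattenthaler and M\"uller that
the free subgroup numbers of $\PSL_2(\Z)$ and of its lifts are ultimately
periodic modulo every power of a prime $p\ge5$. One substitution in the
Riccati equation for the generating function produces a continued fraction
whose numerators run through the integers prime to $6$. The modulus is one
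of these integers, so the fraction terminates. The same substitution leads
to their explicit Pad\'e approximants, to their description of the
denominators modulo prime powers, and to the analogous results for the
Hecke group $C_2*C_4$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Congruences for subgroup numbers go back to Sylow and Frobenius
in the case of finite groups. Among infinite groups, the modular group
$\PSL_2(\Z)\cong C_2*C_3$ has received particular attention, together with
its lifts
$$
\Gamma_m(3)=\big\langle x,y\,\big\vert\,x^{2m}=y^{3m}=1,\ x^2=y^3\big\rangle,
\quad m\ge1 .
$$
Write $f_\la(m)$ for the number of free subgroups of index $6m\la$ in
$\Gamma_m(3)$. Modulo powers of $2$ and $3$, these numbers can depend in an
intricate way on the digits of $\la$; see \cite{MuPu,KKM,KM3}.
Krattenthaler and M\"uller \cite{KM1} discovered that all other primes
behave differently.

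\begin{theoremno}
For all positive integers $m$ and $\al$ and all primes $p\ge5$, the series
$F_m(z)=1+\sum_{\la\ge1}f_\la(m)z^\la$ is rational modulo $p^\al$; that is,
the sequence $(f_\la(m))_{\la\ge1}$ is ultimately periodic modulo $p^\al$.
\end{theoremno}

We know of two published proofs. The original one starts from a Riccati
differential equation for $F_m(z)$. It verifies guessed formulae for the
Pad\'e approximants with the help of Gosper's algorithm, and it obtains
their integrality from hypergeometric identities. The second one
\cite{KM2} applies to finitely generated virtually free groups in general.
It passes to an auxiliary sequence of rational numbers which counts
torsion-free actions, expresses these numbers as quotients of factorials,
estimates their $p$-adic valuations, and returns to the subgroup numbers
through a Hall-type convolution. The structure theory in \cite{KM2} is not
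needed for $\Gamma_m(3)$, but these steps remain. Primes dividing $m$ are
treated there by a separate induction.

The proof given here consists of one identity, \eqref{eq:key}, which turns
the Riccati equation into another equation of the same shape. Iterating it
gives
\begin{equation}\label{eq:CF}
F_m(z)+m-1=
\cfrac{m}{1-\cfrac{5mz}{1-\cfrac{7mz}{1-\cfrac{11mz}{1-\cdots}}}}\,,
\end{equation}
where $1,5,7,11,\dots$ are the positive integers prime to $6$. Since $p^\al$
occurs in this list, the fraction is finite modulo $p^\al$. The argument
takes place in the ring of residues itself. It needs no auxiliary counting
function, no valuation estimate, and no distinction of cases. Its only input
is the Riccati equation, for which we include a direct counting proof.

The ingredients are classical. The substitution goes back to Euler; see
Stokes \cite{Stokes} for its use on Riccati equations. The resulting
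fraction is the one for a quotient of contiguous ${}_2F_0$-series
\cite[\S92]{Wall}, \cite{Sokal}. In particular, we do not claim
\eqref{eq:CF} as new: for $m=1$, compare \cite[A062980]{OEIS} and, in the
setting of map enumeration, \cite{FuGu}. Obtaining periodicity by truncating
a continued fraction is Flajolet's method \cite{Flajolet}; see also
\cite{BaFl,NeZe}. Closed forms for Pad\'e approximants of such quotients were
given by Askey and Wimp \cite{AsWi} and by Wimp and Beckermann \cite{WiBe}.
Our contribution is the observation that these ideas prove the theorem above
at once, together with short proofs of the finer statements in \cite{KM1}.

The proof of the theorem occupies Sections~\ref{Sec:CF} and \ref{Sec:Free},
and uses nothing from Sections~\ref{Sec:Pade}--\ref{Sec:H4}. The Pad\'e
theorem \cite[Theorem~1]{KM1}, including its explicit formulae, is stated in
Section~\ref{Sec:Pade} and proved in Section~\ref{Sec:PadeProof}.
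Section~\ref{Sec:Den} determines the denominators modulo $p^\al$, and
Section~\ref{Sec:H4} treats the lifts of $\mathfrak H(4)=C_2*C_4$. The
differential equation for $F_m(z)$ is derived in an appendix.

\section{Terminating solutions of a Riccati differential equation}
\label{Sec:CF}

\noindent Fix a commutative ring $\Lambda$ and an element $B\in\Lambda$. For
$a,b\in\Lambda$ and $U\in\Lambda[[z]]$, put
$$
\cR_{a,b}(U)=U-a-Bz^2U'-zU(U+b-a).
$$
To the pair $(a,b)$ we attach the sequence
$$
(c_0,c_1,c_2,\dots)=(a,\ b,\ a+B,\ b+B,\ a+2B,\ b+2B,\ \dots)
$$
and the finite continued fractions $W_0=0$, $W_1=c_0$, and
$$
W_r=\cfrac{c_0}{1-\cfrac{c_1z}{1-\cfrac{\ddots}{1-c_{r-1}z}}}\,,\qquad r\ge2.
$$
A tilde indicates that $(a,b)$ has been replaced by $(b,a+B)$. Thus
$\tilde c_i=c_{i+1}$ and $W_r=a/(1-z\widetilde W_{r-1})$. By induction, $W_r$
is a quotient of polynomials whose denominator has constant term~$1$.

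\begin{theorem}\label{thm:CF}
The equation $\cR_{a,b}(U)=0$ has exactly one solution in $\Lambda[[z]]$. If
$c_r=0$, then this solution is $W_r$.
\end{theorem}

\begin{proof}
The equation prescribes $U(0)=a$ and expresses each further coefficient of
$U$ as a polynomial in the earlier ones. This gives the first assertion.

Let $V\in\Lambda[[z]]$ and $U=a/(1-zV)$. Then
$$
U-a=\frac{azV}{1-zV},\qquad U'=\frac{a(V+zV')}{(1-zV)^2},\qquad
U+b-a=\frac{b-(b-a)zV}{1-zV},
$$
and hence
\begin{align}
\notag
\cR_{a,b}(U)&=\frac{az}{(1-zV)^2}\Big(V(1-zV)-Bz(V+zV')-b+(b-a)zV\Big)\\
\label{eq:key}
&=\frac{az}{(1-zV)^2}\,\cR_{b,a+B}(V).
\end{align}
The second assertion follows by induction on $r$. For $r=0$ we have
$\cR_{a,b}(0)=-c_0$, and for $r\ge1$ we take $V=\widetilde W_{r-1}$ in
\eqref{eq:key}.
\end{proof}

\section{Free subgroup numbers for lifts of $\PSL_2(\Z)$}
\label{Sec:Free}

\noindent The theorem of the introduction is the case $M=p^\al$ of the
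following result.

\begin{theorem}\label{thm:Free}
Let $m$ and $M$ be positive integers with $M$ prime to $6$. Then $F_m(z)$ is
rational modulo $M$, and $(f_\la(m))_{\la\ge1}$ is ultimately periodic
modulo $M$.
\end{theorem}

\begin{proof}
The series $F=F_m(z)$ satisfies
\begin{equation}\label{eq:Fm}
F-1-6mz^2F'-z(F+m-1)(F+5m-1)=0;
\end{equation}
see \cite[Eq.~(8.1)]{KKM} or the appendix. This says that
$\cR_{m,5m}(F+m-1)=0$ with $B=6m$. Here $c_{2n}=(6n+1)m$ and
$c_{2n+1}=(6n+5)m$, so that $c_r=Mm$ for some~$r$. Theorem~\ref{thm:CF} with
$\Lambda=\Z/M\Z$ now gives
$$
F=1-m+W_r\quad\text{modulo }M.
$$
The right-hand side has a denominator with constant term $1$. From some point
on, each residue $f_\la(m)$ is therefore a fixed function of a fixed number
of its predecessors. As $\Z/M\Z$ is finite, the sequence is ultimately
periodic.
\end{proof}

For example, $F_1(z)=1+5z+60z^2+1105z^3+\cdots$ equals $1/(1-5z)$ modulo~$7$,
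and it equals $(1-7z)/(1-12z)$ modulo~$11$.

\section{The Pad\'e approximants}
\label{Sec:Pade}

\noindent Let $A,B,C,D$ be indeterminates, let $E^2=A^2-4CD$, and set
$$
a=\tfrac12(A+2C-E),\qquad b=\tfrac12(A+2C+E).
$$
We work over the field $\Lambda=\mathbb Q(A,B,C,E)$. A bar denotes the
automorphism $E\mapsto-E$, which interchanges $a$ and $b$. As usual,
$(x)_j=x(x+1)\cdots(x+j-1)$ and $(x)_0=1$. The next statement is
\cite[Theorem~1]{KM1}, with its two coefficient formulae written as one.

\begin{theorem}\label{thm:Pade}
For each $n\ge1$ there is exactly one pair of polynomials
$P_n=\sum_{k=0}^np_{n,k}z^k$ and $Q_n=\sum_{k=0}^nq_{n,k}z^k$ with constant
term $1$ for which $R_n=P_n/Q_n$ satisfies
\begin{multline}\label{eq:Pade}
(1-Az)R_n-Bz^2R_n'-CzR_n^2-1-Dz\\
=-\frac{z^{2n+1}}{Q_n^2}(A+C+D)
\prod_{\ell=1}^n(\ell AB+AC+CD+\ell^2B^2+2\ell BC+C^2).
\end{multline}
The coefficients $p_{n,k}$ and $q_{n,k}$ lie in $\Z[A,B,C,D]$ and are
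homogeneous of degree $k$. Both $p_{n,n-k}$ and $q_{n,n-k}$ have the form
\begin{equation}\label{eq:coef}
\frac{(-1)^nB^{n-k}}{(\frac EB-k)_{2k+1}}\,\big(S-\overline S\,\big),
\end{equation}
where
$$
S=\left(\tfrac bB\right)_{n+1}\sum_{j=0}^kw_{k,j}\binom{k+j}k\binom{n-j}{k-j}
\left(-\tfrac EB+j+1\right)_{k-j}\left(\tfrac aB\right)_j .
$$
For $q_{n,n-k}$ the weights are $w_{k,j}=1$. For $p_{n,n-k}$ they are
$w_{0,0}=-(A-E)/(2C)$ and
$$
w_{k,j}=-\frac1{2C}\left(A+\frac{2kj}{k+j}B-\frac{k-j}{k+j}E\right),
\qquad k\ge1.
$$
\end{theorem}

\section{Proof of Theorem~\ref{thm:Pade}}
\label{Sec:PadeProof}

\noindent We have $a+b=A+2C$ and $ab=C(A+C+D)$. Put
\begin{align*}
s_n&=c_{2n+1}+c_{2n+2}=A+(2n+1)B+2C,\\
t_n&=c_{2n}c_{2n+1}=nAB+AC+CD+n^2B^2+2nBC+C^2 .
\end{align*}
We \emph{define} $P_n$ and $Q_n$ to be the solutions of
\begin{equation}\label{eq:rec}
Y_{n+1}=(1-s_nz)Y_n-t_nz^2Y_{n-1},\qquad n\ge1,
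\end{equation}
with $P_0=Q_0=1$, $P_1=1-(B+C-D)z$ and $Q_1=1-(A+B+2C)z$. The assertions on
degrees, constant terms, homogeneity and integrality are then immediate. The
three remaining assertions are the subject of one lemma each.

\begin{lemma}\label{lem:sat}
The quotient $R_n=P_n/Q_n$ satisfies \eqref{eq:Pade}.
\end{lemma}

\begin{proof}
Define polynomials $N_r$ and $K_r$ by
\begin{equation}\label{eq:NK}
\binom{N_r}{K_r}=T_0T_1\cdots T_{r-1}\binom01,\qquad
T_i=\begin{pmatrix}0&c_i\\-z&1\end{pmatrix}.
\end{equation}
Splitting off $T_0$ gives $N_r=a\widetilde K_{r-1}$ and
$K_r=\widetilde K_{r-1}-z\widetilde N_{r-1}$. By induction, $W_r=N_r/K_r$ and
$1-z\widetilde W_{r-1}=K_r/\widetilde K_{r-1}$. Iteration of \eqref{eq:key}
therefore yields
\begin{equation}\label{eq:rem}
K_r^2\,\cR_{a,b}(W_r)=-c_0c_1\cdots c_r\,z^r .
\end{equation}
Multiplying out the last two matrices instead, we see that $N_r$ and $K_r$
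both satisfy $X_{r+1}=X_r-c_rzX_{r-1}$ for $r\ge1$. Elimination of $X_{2n}$
and $X_{2n+2}$ from the cases $r=2n,2n+1,2n+2$ shows that $Y_n=X_{2n+1}$
satisfies \eqref{eq:rec}. The initial values are $N_1=a$, $K_1=1$,
$N_3=a-a(a+B)z$ and $K_3=1-s_0z$. Consequently
$$
K_{2n+1}=Q_n,\qquad N_{2n+1}=aQ_n+C(P_n-Q_n),
$$
and so $W_{2n+1}=a+C(R_n-1)$. Since $a-C$ and $b-C$ have sum $A$ and product
$CD$, the series $\cR_{a,b}(W_{2n+1})$ is $C$ times the left-hand side of
\eqref{eq:Pade}. Now take $r=2n+1$ in \eqref{eq:rem}, and note that
$c_0\cdots c_{2n+1}=C(A+C+D)\,t_1\cdots t_n$.
\end{proof}

\begin{lemma}
No other pair $(P,Q)$ of polynomials of degree at most $n$ with constant
term $1$ satisfies \eqref{eq:Pade}.
\end{lemma}

\begin{proof}
Read modulo $z^{2n+1}$, Equation~\eqref{eq:Pade} determines the first $2n+1$
coefficients of $P/Q$ recursively. Hence $z^{2n+1}$ divides $PQ_n-P_nQ$,
which has degree at most $2n$, and so $P/Q=R_n$. Comparison of the right-hand
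sides of \eqref{eq:Pade} gives $Q^2=Q_n^2$. Thus $Q=Q_n$ and $P=P_n$.
\end{proof}

\begin{lemma}\label{lem:coef}
The coefficients of $P_n$ and $Q_n$ are given by \eqref{eq:coef}.
\end{lemma}

\begin{proof}
By homogeneity we may take $B=1$. Let $Y$ stand for $P$ or $Q$, and let
$y_{n,k}$ be the coefficient of $(-z)^{n-k}$ in $Y_n$. With $P_{-1}=-1/(Cz)$
and $Q_{-1}=0$, the recurrence \eqref{eq:rec} also holds for $n=0$. It reads
\begin{equation}\label{eq:yrec}
y_{n+1,k}-(a+b+2n+1)y_{n,k}+(a+n)(b+n)y_{n-1,k}=y_{n,k-1}
\end{equation}
for $n,k\ge0$, where $y_{n,-1}=0$. This determines all $y_{n,k}$ with
$n\ge k\ge0$ from the boundary values
\begin{equation}\label{eq:bd}
y_{0,0}=1,\qquad
y_{-1,0}=\begin{cases}1/C,&Y=P,\\0,&Y=Q,\end{cases}\qquad
y_{k-1,k}=y_{k-2,k}=0\quad(k\ge1).
\end{equation}
Put $v_{k,j}=\binom{k+j}kw_{k,j}$ and $v_{k,-1}=0$. Since $(E-k)_{2k+1}$ is
odd in $E$, the claim is that $y_{n,k}=h_{n,k}+\overline{h_{n,k}}$, where
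\begin{equation}\label{eq:h}
h_{n,k}=(b)_{n+1}\sum_{j=0}^k\binom{n-j}{k-j}\delta_{k,j},\qquad
\delta_{k,j}=\frac{(-1)^j\,(a)_j\,v_{k,j}}{(E-j)_{k+j+1}} .
\end{equation}
We read binomial coefficients as polynomials in the upper entry, and as zero
if the lower entry is negative. Then $h_{n,k}$ is defined for all
$n,k\ge-1$. It suffices to check \eqref{eq:yrec} and \eqref{eq:bd} for
$h+\overline h$.

\medskip
\emph{The recurrence.} For $0\le j<k$ we have
\begin{equation}\label{eq:v}
(E+k-j)v_{k,j}-(E-j)v_{k,j-1}=(E+k)v_{k-1,j}.
\end{equation}
For $j=0$ this holds because $v_{k,0}$ does not depend on $k$. Let $j\ge1$.
If $Y=Q$, then \eqref{eq:v} amounts to $(E+k-j)(k+j)-(E-j)j=(E+k)k$.
Replacing $(E,k)$ by $(E+1,k-1)$ in this case and multiplying by $E-j$, we
find that $(E-j)\binom{k+j-1}j$ satisfies \eqref{eq:v} as well. This settles
the case $Y=P$, where
$$
-2Cv_{k,j}=(A+E)\binom{k+j}k-2(E-j)\binom{k+j-1}j .
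$$
With $\delta_{k,-1}=0$, Equation~\eqref{eq:v} can be rewritten as
\begin{equation}\label{eq:delta}
(E+k-j)\delta_{k,j}+(a+j-1)\delta_{k,j-1}=\delta_{k-1,j}.
\end{equation}
The left-hand side of \eqref{eq:yrec}, with $h$ in place of $y$, equals
$g_{n+1}-(a+n)g_n$, where, by Pascal's rule,
$$
g_n=h_{n,k}-(b+n)h_{n-1,k}
=(b)_{n+1}\sum_{j=0}^{k-1}\binom{n-1-j}{k-1-j}\delta_{k,j}.
$$
Using $b=a+E$, Pascal's rule, and $x\binom{x-1}{i-1}=i\binom xi$, we obtain
\begin{multline*}
g_{n+1}-(a+n)g_n\\
=(b)_{n+1}\sum_{j=0}^{k-1}\left((E+k-j)\binom{n-j}{k-1-j}
+(a+j)\binom{n-1-j}{k-2-j}\right)\delta_{k,j}.
\end{multline*}
After a shift of $j$ in the second term, \eqref{eq:delta} shows that this is
$h_{n,k-1}$. So $h$ satisfies \eqref{eq:yrec}. The same is true of
$\overline h$, because \eqref{eq:yrec} is symmetric in $a$ and $b$.

\medskip
\emph{The boundary values.} The first two values in \eqref{eq:bd} follow from
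$h_{-1,0}=w_{0,0}/E$ and $h_{0,0}=bw_{0,0}/E$. Let $k\ge1$. For $n=k-1$ only
the term $j=k$ survives in \eqref{eq:h}, and for $n=k-2$ only the terms
$j=k-1,k$ survive. Explicitly,
\begin{align*}
h_{k-1,k}&=(-1)^k\binom{2k}k\frac{(a)_k\,(b)_k}{(E-k)_{2k+1}}\,w_{k,k},\\
h_{k-2,k}&=(-1)^k\binom{2k-1}k\frac{(a)_{k-1}\,(b)_{k-1}}{(E-k)_{2k+1}}\\
&\qquad\times\Big((A+2C+k-2)w_{k,k}+(E-k)(w_{k,k-1}-w_{k,k})\Big).
\end{align*}
Here $w_{k,k}$ does not involve $E$, while $w_{k,k-1}-w_{k,k}$ is $0$ for
$Y=Q$ and $(E+k)/(2C(2k-1))$ for $Y=P$. Thus every factor is even in $E$,
except for the odd denominator. Hence $h+\overline h=0$ in both cases, as
required.
\end{proof}

\section{The denominators modulo prime powers}
\label{Sec:Den}

\noindent We return to $a=m$, $b=5m$, $B=6m$ and $C=1$, that is, to
$A=6m-2$, $D=(m-1)(5m-1)$ and $E=4m$. Let $p\ge5$ be a prime, and put
$d=\lfloor p/6\rfloor$, so that $p$ is $6d+1$ or $6d+5$. The following lemma
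combines Lemmas~9 and 10 of \cite{KM1}.

\begin{lemma}\label{lem:Q}
If $p$ divides $(6n+1)(6n+5)$, then $Q_n=Q_d$ modulo $p$. The reduction of
$Q_d$ modulo $p$ has degree $d$ if $p\nmid m$, and it equals $1$ if
$p\mid m$.
\end{lemma}

\begin{proof}
For the moment, let $a,b,B$ be variables. The coefficients of
$K_{2\ell+1}=Q_\ell$ are homogeneous integer polynomials in them. For $B=1$
and $a=0$, Formula~\eqref{eq:h} gives
$y_{\ell,k}=\binom\ell k(b+k+1)_{\ell-k}$, which vanishes at $b=-\ell$
whenever $k<\ell$. Moreover, $a$ divides $N_{2\ell+1}$. Over any commutative
ring, therefore, $c_0=c_{2\ell+1}=0$ implies that $T_0\cdots T_{2\ell}$ fixes
$\binom01$. Applying this to the shifted sequence $(c_i,c_{i+1},\dots)$ in
\eqref{eq:NK}, we conclude that
$$
K_r=K_i\quad\text{if $c_i=c_r=0$ and $r-i$ is odd.}
$$

Now specialise, and reduce modulo $p$. The multiples of $p$ in the list
$1,5,7,11,\dots$ of the numbers $c_r/m$ are $p,5p,7p,11p,\dots$. Their
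residues modulo $6$ alternate, so their indices $r$ alternate in parity.
Hence $K_r$ is the same for all these indices. For each of them we also have
$K_{r+1}=K_r$, since $c_r=0$. By hypothesis, one of $2n,2n+1$ is such an
index, and so is one of $2d,2d+1$. Thus $K_{2n+1}=K_{2d+1}$ modulo $p$.

By homogeneity, $m^k$ divides $q_{d,k}$, which settles the case $p\mid m$.
Finally, \eqref{eq:coef} with $k=0$ gives
$$
4q_{d,d}=(-m)^d\bigg(\prod_{\ell=0}^d(6\ell+5)-\prod_{\ell=0}^d(6\ell+1)\bigg),
$$
and exactly one of the two products is divisible by $p$.
\end{proof}

We can now deduce \cite[Theorem~11]{KM1}.

\begin{theorem}\label{thm:Den}
For every $\al\ge1$, the series $Q_d^\al(z)F_m(z)$ is a polynomial
modulo~$p^\al$.
\end{theorem}

\begin{proof}
Choose $n$ such that $p^\al$ is $6n+1$ or $6n+5$. By \eqref{eq:rem} and the
uniqueness in Theorem~\ref{thm:CF}, we have $Q_nF_m=P_n$ modulo $p^\al$. By
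Lemma~\ref{lem:Q}, $Q_n=Q_d-pH$ for some $H\in\Z[z]$. Hence $Q_n$ divides
$Q_d^\al-p^\al H^\al$ in $\Z[z]$, and the assertion follows.
\end{proof}

\section{Free subgroup numbers for lifts of $\mathfrak H(4)$}
\label{Sec:H4}

\noindent Let $f^{(4)}_\la(m)$ be the number of free subgroups of index
$4m\la$ in
$$
\Gamma_m(4)=\big\langle x,y\,\big\vert\,x^{2m}=y^{4m}=1,\ x^2=y^4\big\rangle .
$$
The series $F=1+\sum_{\la\ge1}f^{(4)}_\la(m)z^\la$ is known to satisfy
$$
F-1-4mz^2F'-z(F+m-1)(F+3m-1)=0;
$$
this is an instance of \cite[Eq.~(18)]{MuHecke}, cf.\ \cite[Sec.~6]{KM1}. In
our notation it reads $\cR_{m,3m}(F+m-1)=0$ with $B=4m$, so that
$c_r=(2r+1)m$. The proof of Theorem~\ref{thm:Free} thus gives the following.

\begin{theorem}
For every $m\ge1$ and every odd $M\ge1$, the series $F$ is rational
modulo~$M$, and $(f^{(4)}_\la(m))_{\la\ge1}$ is ultimately periodic
modulo $M$.
\end{theorem}

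The odd multiples of an odd prime $p$ have alternating residues modulo $4$.
The proofs in Section~\ref{Sec:Den} therefore carry over as well, with
$d=\lfloor p/4\rfloor$ and with $4n+1$, $4n+3$ in place of $6n+1$, $6n+5$.

\appendix
\section*{Appendix: Where does Equation~\eqref{eq:Fm} come from?}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent Equation~\eqref{eq:Fm} is quoted as known in \cite{KM1}. To make
the proof of Theorem~\ref{thm:Free} self-contained, we derive it by the
standard root-deletion argument for trivalent maps; compare \cite{Zeil}.

By a \emph{map} we mean a finite connected graph, with loops and multiple
edges allowed, together with a cyclic order of the half-edges at each vertex.
Maps are counted up to isomorphism. By connectedness, an automorphism which
fixes a half-edge is trivial.

Let first $m=1$, and write $f_\la=f_\la(1)$ and $f_0=1$. Subgroups of index
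$6\la$ in $C_2*C_3$ correspond to transitive actions on $6\la$ points with a
base point. By Kurosh's theorem, the subgroup is free precisely when $x$ and
$y$ have no fixed points, and its rank is then $\la+1$. Regard the points as
half-edges, the cycles of $x$ as edges, and the cycles of $y$ as vertices.
Then, for $\la\ge1$, the number $f_\la$ counts trivalent maps with $2\la$
vertices and a marked half-edge.

A marked half-edge directs its edge. To \emph{graft} is to subdivide this
edge and to attach a pendant edge on the left of the new vertex. Grafting is
a bijection from maps with a marked half-edge to maps with a marked leaf
whose neighbour is trivalent and carries no loop. Hence $f_\la=|\cT_\la|$,
where $\cT_\la$ is the set of maps whose vertices are one leaf and $2\la+1$
trivalent vertices. This also holds for $\la=0$, where the only such map is a
loop with a pendant edge.

Given a map in $\cT_{\la+1}$, delete the leaf and its edge, and split its
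neighbour into two leaves, which the cyclic order distinguishes as first and
second. This operation is reversible, and $2\la+2$ trivalent vertices remain.
If the result is disconnected, then each component has one leaf and, by
parity, an odd number of trivalent vertices. So it is an arbitrary element of
$\cT_i\times\cT_{\la-i}$ for some $i$. If the result is connected, then the
neighbour of the second leaf is trivalent and carries no loop. So it arises
from an arbitrary map in $\cT_\la$ by grafting at one of its $6\la+4$
half-edges. These choices give distinct results, since a map with a single
leaf has no non-trivial automorphism. Therefore
\begin{equation}\label{eq:frec}
f_{\la+1}=(6\la+4)f_\la+\sum_{i=0}^\la f_if_{\la-i},\qquad\la\ge0.
\end{equation}

For general $m$, the subgroup $\langle x^2\rangle$ of $\Gamma_m(3)$ is central
of order $m$, with quotient $C_2*C_3$. A free subgroup of index $6m\la$ meets
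it trivially, and so maps isomorphically onto a free subgroup of index $6\la$
in the quotient. Conversely, the subgroups with a given image correspond to
the $m^{\la+1}$ ways of lifting a basis of that image. Thus
$f_\la(m)=m^{\la+1}f_\la$ for $\la\ge1$, and $F_m(z)+m-1$ has the
coefficients $u_\la=m^{\la+1}f_\la$, $\la\ge0$. Multiplying \eqref{eq:frec}
by $m^{\la+2}$, we get
$$
u_0=m,\qquad u_{\la+1}=(6m\la+4m)u_\la+\sum_{i=0}^\la u_iu_{\la-i},
$$
which is \eqref{eq:Fm}, read coefficient by coefficient.

\begin{thebibliography}{99}

\bibitem{AsWi} R. Askey and J. Wimp, Associated Laguerre and Hermite
polynomials, {\it Proc.\ Roy.\ Soc.\ Edinburgh Sect.~A} {\bf 96} (1984),
15--37.

\bibitem{BaFl} R. Bacher and P. Flajolet, Pseudo-factorials, elliptic
functions, and continued fractions, {\tt arXiv:0901.1379}.

\bibitem{Flajolet} P. Flajolet, On congruences and continued fractions for
some classical combinatorial quantities, {\it Discrete Math.} {\bf 41}
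(1982), 145--153.

\bibitem{FuGu} \'E. Fusy and E. Guitter, Maps of unfixed genus and blossoming
trees, {\tt arXiv:2003.00885}.

\bibitem{KKM} M. Kauers, C. Krattenthaler and T.\,W. M\"uller, A method for
determining the mod-$2^k$ behaviour of recursive sequences, with applications
to subgroup counting, {\it Electron.\ J. Combin.} {\bf 18}(2) (2012),
Article~P37.

\bibitem{KM1} C. Krattenthaler and T.\,W. M\"uller, A Riccati differential
equation and free subgroup numbers for lifts of $\PSL_2(\Z)$ modulo prime
powers, {\tt arXiv:1211.2947}.

\bibitem{KM2} C. Krattenthaler and T.\,W. M\"uller, Periodicity of free
subgroup numbers modulo prime powers, {\it J. Algebra} {\bf 452} (2016),
372--389.

\bibitem{KM3} C. Krattenthaler and T.\,W. M\"uller, Free subgroup numbers
modulo prime powers: the non-periodic case, {\tt arXiv:1602.08723}.

\bibitem{MuHecke} T.\,W. M\"uller, Parity patterns in Hecke groups and Fermat
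primes, in: {\em Groups: Topological, Combinatorial, and Arithmetic Aspects},
LMS Lecture Note Series, vol.~311, Cambridge University Press, 2004,
pp.~327--374.

\bibitem{MuPu} T.\,W. M\"uller and J.-C. Schlage-Puchta, Divisibility
properties of subgroup numbers for the modular group, {\it New York J. Math.}
{\bf 11} (2005), 205--224.

\bibitem{NeZe} T. Newton and J. Zeng, Exact $3$-adic periods of symmetric
Dellac numbers and their polynomial extensions, {\tt arXiv:2611.05962}.

\bibitem{OEIS} {\em The On-Line Encyclopedia of Integer Sequences},
{\tt https://oeis.org}.

\bibitem{Sokal} A.\,D. Sokal, A simple algorithm for expanding a power series
as a continued fraction, {\tt arXiv:2206.15434}.

\bibitem{Stokes} A.\,N. Stokes, Continued fraction solutions of the Riccati
equation, {\it Bull.\ Austral.\ Math.\ Soc.} {\bf 25} (1982), 207--214.

\bibitem{Wall} H.\,S. Wall, {\em Analytic Theory of Continued Fractions},
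Van Nostrand, New York, 1948.

\bibitem{WiBe} J. Wimp and B. Beckermann, Some explicit formulas for Pad\'e
approximants of ratios of hypergeometric functions, in: World Sci.\ Ser.\
Appl.\ Anal., vol.~2, pp.~427--434.

\bibitem{Zeil} N. Zeilberger, Linear lambda terms as invariants of rooted
trivalent maps, {\tt arXiv:1512.06751}.

\end{thebibliography}
\end{document}
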